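# Spectral theory of Clark perturbations in the Drury–Arveson space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jury attached to each quasi-extreme multiplier $b$ of the Drury–Arveson space a family of row isometries $U^\alpha$, $\alpha\in\mathbb T$, analogous to Clark's unitary perturbations. Jury and Martin extended the construction to all contractive multipliers. We prove the basic spectral theorems for this family, with no regularity assumption on $b$. The singular part of $U^\alpha$ is either irreducible or the dilation of a cyclic spherical unitary. The singular parts for different $\alpha$ are disjoint, although this Aronszajn–Donoghue theorem fails for general free Clark families. The absolutely continuous part obeys an exact Fatou formula and, up to unitary equivalence, does not depend on $\alpha$. We also answer a question of Jury: if $b$ is not extreme, the polynomials are dense in $\mathcal H(b)$.

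## 1. Introduction

### 1.1 Setting

Fix a finite $d\ge1$. Let $\mathcal F$ be the Fock space of square-summable series $f=\sum_w f_wz^w$ in noncommuting variables $z_1,\dots,z_d$, and put $L_jf=z_jf$. A series is *symmetric* if $f_w$ is unchanged when the letters of $w$ are permuted. Letting the variables commute identifies the symmetric elements of $\mathcal F$ with the Drury–Arveson space $H^2_d$.

A series $B$ is a *multiplier* if $M_Bf=fB$ is bounded on $\mathcal F$. It is *inner* if $M_B$ is an isometry. A *lift* of a multiplier $b$ of $H^2_d$ is a contractive multiplier $B$ that becomes $b$ when the variables commute.

A *row isometry* on $K$ is a tuple $U=(U_1,\dots,U_d)$ with $U_i^*U_j=\delta_{ij}I$. Write $U_w=U_{w_1}\cdots U_{w_n}$ and $U_w^*=(U_w)^*$. A *cyclic pair* $(U,\xi)$ is a row isometry with a vector $\xi$ such that the $U_w\xi$ span a dense subspace. For such a pair put
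$$H_0=\overline{\{q(U)\xi:\ q\text{ a symmetric polynomial},\ q(0)=0\}} .$$
The pair is *tight* if $\sum_jU_jU_j^*\xi\in H_0$ (see [J, Theorem 3.3]).

Throughout, $b$ is a contractive multiplier of $H^2_d$ that is not a unimodular constant. Its Clark state $\mu_\alpha$ is the positive functional, on the operator system generated by the symmetric polynomials in $L$, such that
$$\mu_\alpha\big((I+zL^*)(I-zL^*)^{-1}\big)=\frac{\alpha+b(z)}{\alpha-b(z)}$$
up to an imaginary constant. Here $z\in\mathbb B^d$ and $zL^*=\sum z_jL_j^*$.

Each positive extension of $\mu_\alpha$ to all polynomials in $L$ and their adjoints has a cyclic GNS pair. Exactly one extension has a tight pair: uniqueness is [J, Theorem 3.5], and existence is proved in [JM1]. We denote this pair by $(U^\alpha,\xi)$. The multiplier $b$ is *quasi-extreme* if $\xi\in H_0$.

### 1.2 Previous results

The main theorem of Jury [J, Theorem 5.1] treats quasi-extreme $b$. It says that $U^\alpha$ is a row unitary, and is the minimal dilation of the adjoint of a rank-one perturbation of the Gleason solution in the de Branges–Rovnyak space $\mathcal H(b)$. Eigenvalues are described in [J, Theorem 6.2]. The strongest later results that I know are the following.

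* Jury and Martin [JM1] extended the construction to all $b$, including operator-valued ones. In [JM2] they matched extensions of Clark states with lifts. They also showed that quasi-extreme multipliers are extreme points of the multiplier ball, and Hartz [H] proved the converse.
* Jury, Martin and Shamovich [JMS] proved a partial Aronszajn–Donoghue theorem for *rational inner* free multipliers. They obtain mutual singularity under additional hypotheses, and a finite bound on the number of Clark measures that are not mutually singular.
* Jury and Martin [JM3] proved one inequality in the Fatou formula for free Clark measures, and deduced that inner multipliers have singular Clark measures. The converse is known for *rational* multipliers [JM5, JMS].
* Jury asked whether the polynomials are dense in $\mathcal H(b)$ when $b$ is not extreme [J, Question 4.6]. In [JM5], the free analogue is shown to be equivalent to the innerness of a certain column, and is proved for *rational* multipliers.

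### 1.3 New results

Call $x\in K$ *bounded* for $U$ if $z^w\mapsto U_wx$ extends to a bounded operator $\mathcal F\to K$. The *core* $R=R(U)$ is the orthogonal complement of the set of bounded vectors. The *singular part* of $U$ is its restriction to the reducing subspace $K_s=\bigvee_wU_wR$.

By [DLP, Theorem 2.7], $K_s^\perp$ is the largest reducing subspace on which the functional calculus of $U$ is weak-\* continuous. So the singular part is the sum of the singular and dilation-type summands of Kennedy's decomposition [K]. For $d=1$ it is the usual singular unitary part.

**Theorem A (singular spectrum).**

1. *For each $\alpha\in\mathbb T$, exactly one of the following holds.*

   (i) *The compression of $U^\alpha$ to its core is unitarily equivalent to $(M_{\zeta_1},\dots,M_{\zeta_d})$ on $L^2(\sigma_\alpha)$, for a finite measure $\sigma_\alpha\ge0$ on $\partial\mathbb B^d$, possibly zero. The singular part of $U^\alpha$ is the minimal isometric dilation of this tuple.*

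   (ii) *The compression is not commutative, $b$ is quasi-extreme, and $U^\alpha$ is irreducible and equal to its singular part.*

   *In particular, the singular part is multiplicity-free.*

2. *If $\alpha\ne\beta$, the singular parts of $U^\alpha$ and $U^\beta$ have no nonzero unitarily equivalent direct summands.*

Section 8 shows that (ii) occurs. It also shows that part 2 fails without tightness, even for a rational lift.

Following [JM3, JM4], the absolutely continuous subspace of a cyclic pair is
$$K_{ac}=\overline{\{x\in K:\mathcal Cx\in\mathcal F\}},\qquad \mathcal Cx=\sum_w\langle x,U_w\xi\rangle z^w .$$
In Section 2 we show that one may assume $b(0)=0$, and that all the $U^\alpha$ come from a single lift $B$, the *tight lift*. Put
$$M=M_B,\qquad \Delta=(I-M^*M)^{1/2},\qquad \mathcal D=\overline{\Delta\mathcal F}.$$
Since $L_i^*\Delta^2L_j=\delta_{ij}\Delta^2$, the formula $W_j\Delta=\Delta L_j$ defines a row isometry $W$ on $\mathcal D$.

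**Theorem B (Fatou formula).** *Let $b(0)=0$. For every $\alpha\in\mathbb T$:*

1. *$K_{ac}$ reduces $U^\alpha$, is orthogonal to $K_s$, and $U^\alpha|_{K_{ac}}\cong W$. In particular, $K_{ac}=0$ if and only if $B$ is inner.*
2. *The operator $\Delta(I-\bar\alpha M)^{-1}$ is closable. Its closure $T_\alpha$ is the closure of its restriction to the polynomials, and $\|P_{K_{ac}}p(U^\alpha)\xi\|=\|T_\alpha p\|$ for every polynomial $p$.*

*If $b$ is not quasi-extreme, then $W\cong L$. If $b$ is quasi-extreme, then $B=\varphi(\Theta)$, where $\Theta$ is inner, $\Theta(0)=0$, and $\varphi$ is in the closed unit ball of $H^\infty(\mathbb D)$.*

**Theorem C.** *If $b$ is not quasi-extreme (equivalently, not extreme), the polynomials are dense in $\mathcal H(b)$.*

Theorems A and B use two existing approaches to the Lebesgue decomposition, which are compared in [JM4]. We neither use nor prove that $K_{ac}$ and $K_s$ span $K$.

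## 2. The tight lift

Inner products are linear in the first variable. A closed subspace is *co-invariant* if it is invariant under every $U_j^*$. A vector $x$ is *wandering* if the $U_wx$ are pairwise orthogonal. We use two standard facts [P, DP].

* **Wold decomposition.** A closed invariant subspace $\mathcal G$ of a row isometry $U$ splits as $\mathcal G_0\oplus\mathcal G_1$. Here $\mathcal G_0=\bigoplus_wU_w\mathcal E$ with $\mathcal E=\mathcal G\ominus\sum_jU_j\mathcal G$, and $\mathcal G_1=\sum_jU_j\mathcal G_1$. Thus $\mathcal G_0$ is spanned by wandering vectors and $\mathcal G_1$ reduces $U$. If $U$ is a multiple of $L$, then $\mathcal G_1=0$.
* The bounded operators commuting with all $L_j$ are the operators $M_G$.

Let $\pi:\mathcal F\to H^2_d$ be the orthogonal projection. If $B$ lifts $b$, then $\pi M_B=M_b\pi$, so $M_B^*|_{H^2_d}=M_b^*$.

For any formal series $G$, define $M_G^*$ on polynomials by $\langle f,M_G^*p\rangle=\langle fG,p\rangle$. On formal series, $L_j^*$ deletes a first letter $j$ and kills all other monomials. Let $\rho_j$ do the same for the last letter. Then
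$$L_j^*(fg)=(L_j^*f)g+f(0)L_j^*g,\qquad \rho_j(fg)=f\rho_jg+(\rho_jf)g(0).\tag{1}$$

The next lemma is the free Herglotz correspondence of [JM2]. We include a proof to fix notation.

**Lemma 2.1.** *Let $B$ be a formal series with $B(0)=0$. There is a cyclic pair with $\mathcal C\xi=(1-B)^{-1}$ if and only if $B$ is a contractive multiplier, and the pair is unique up to unitary equivalence. The map $\Gamma g=((I-M_B^*)g)(U)\xi$ on polynomials extends to an operator $\mathcal F\to K$ with dense range, and*
$$\Gamma^*\Gamma=I-M_BM_B^*,\qquad \Gamma^*x=(\mathcal Cx)(1-B).\tag{2}$$

*Proof.* Put $\Phi=(1-B)^{-1}$ and $[p,q]=\langle p\Phi,q\rangle+\langle p,q\Phi\rangle-\langle p,q\rangle$. This is the unique Hermitian form on polynomials with $[z_ip,z_jq]=\delta_{ij}[p,q]$ and $[1,z^w]=\Phi_w$. So the pair exists exactly when the form is positive semidefinite, and then $\langle p(U)\xi,q(U)\xi\rangle=[p,q]$.

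Since $M_B^*$ lowers degrees, $I-M_B^*$ is a bijection of the polynomials. For $p=(I-M_B^*)g$,
$$[p,p]=2\operatorname{Re}\langle p,g\rangle-\|p\|^2=\|g\|^2-\|M_B^*g\|^2 .$$
This proves the criterion and the formula for $\Gamma^*\Gamma$. Finally, $\langle x,\Gamma g\rangle=\langle\mathcal Cx,(I-M_B^*)g\rangle=\langle(\mathcal Cx)(1-B),g\rangle$. ∎

Suppose $b(0)=0$. Then $\mu_\alpha((I-zL^*)^{-1})=(1-\bar\alpha b(z))^{-1}$. So the GNS pairs of the extensions of $\mu_\alpha$ are exactly the pairs of $\bar\alpha B$, as $B$ ranges over the lifts of $b$. Define
$$S(B)=\inf_{f\in\mathcal F,\ f(0)=1}\big(\|f\|^2-\|fB\|^2\big),\qquad s(b)=\inf_{h\in H^2_d,\ h(0)=1}\big(\|h\|^2-\|M_bh\|^2\big).$$
Since $M_bh=\pi(hB)$, we have $0\le S(B)\le s(b)$.

**Lemma 2.2.** *For the pair of $\bar\alpha B$, we have $\operatorname{dist}(\xi,\sum_jU_jK)^2=S(B)$ and $\operatorname{dist}(\xi,H_0)^2=s(b)$.*

*Proof.* For an operator $0\le T\le I$ and $k\neq0$, the spectral theorem gives
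$$\inf\{\langle(I-T)g,g\rangle:\langle g,k\rangle=1\}=\Big(\sum_{n\ge0}\langle T^nk,k\rangle\Big)^{-1}.$$
Write $M=M_B$. By Lemma 2.1, the first squared distance is this infimum for $T=MM^*$ and $k=1-\bar\alpha M1$. Since $M^*1=0$,
$$\sum_{n\ge0}\langle(MM^*)^nk,k\rangle=1+\sum_{n\ge0}\langle(M^*M)^{n+1}1,1\rangle=S(B)^{-1}.$$
The map $I-\alpha M^*$ restricts to the bijection $I-\alpha M_b^*$ of the symmetric polynomials. The same computation with $M_b$ therefore gives the second formula. ∎

So the pair of $\bar\alpha B$ is tight if and only if $S(B)=s(b)$, a condition independent of $\alpha$. Hence exactly one lift satisfies $S(B)=s(b)$. This is the *tight lift*. Moreover, $b$ is quasi-extreme if and only if $s(b)=0$. In that case every lift is tight, so $b$ has only one lift.

**Normalization.** For general $b$, put $\lambda=b(0)$ and $m(t)=(t-\lambda)/(1-\bar\lambda t)$. The Clark state of $m\circ b$ at $m(\alpha)$ is a positive multiple of $\mu_\alpha$. So $b$ and $m\circ b$ have the same row isometries, up to relabelling. The map $B\mapsto m(B)$ is a bijection between their lifts, and for $f=g(1-\bar\lambda B)$,
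$$\|f\|^2-\|f\,m(B)\|^2=(1-|\lambda|^2)(\|g\|^2-\|gB\|^2).$$
The same identity holds in $H^2_d$, so $S$ and $s$ change by the same positive factor. Thus every $b$ has a unique lift with $S(B)=s(b)$, and is quasi-extreme exactly when $s(b)=0$. We assume $b(0)=0$ from now on, except in Proposition 6.1 and Theorem C.

**A common model.** Let $B$ be the tight lift. Let $\mathcal H(B)\subset\mathcal F$ be the range of $(I-MM^*)^{1/2}$, with the range norm. By (2), the map $x\mapsto(\mathcal Cx)(1-\bar\alpha B)$ is a unitary from the space of $U^\alpha$ onto $\mathcal H(B)$. Use it to transfer every $U^\alpha$ to $\mathcal H(B)$. From $\mathcal CU_j^*=L_j^*\mathcal C$ and (1) we obtain, with $B_j=L_j^*B$,
$$\xi=1,\qquad U_j^{\alpha*}f=L_j^*f+\bar\alpha f(0)B_j,\qquad \mathcal C_\alpha f=f(1-\bar\alpha B)^{-1}.\tag{3}$$

## 3. The core of a row isometry

Wandering vectors are bounded. If $x$ is bounded, so is $U_jx$, and hence $R$ is co-invariant.

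If $Z$ is a bounded operator with $ZU_j=V_jZ$ for all $j$, then $Z$ maps bounded vectors to bounded vectors. Therefore $Z^*R(V)\subset R(U)$. In particular, projections onto reducing subspaces preserve $R$. Also $R(U\oplus V)=R(U)\oplus R(V)$ and $R(L)=0$.

For co-invariant $N$, the subspace $[N]=\bigvee_wU_wN$ is reducing. Parts (a)–(c) below are elementary versions of facts from the structure theory in [DKP].

**Lemma 3.1.** *Let $U$ be any row isometry, and let $N$ be co-invariant.*

(a) *$R\cap[N]\subset N$.*

(b) *If $N\subset R$, then $R\ominus N$ is co-invariant.*

(c) *If $N\subset R$ and a bounded operator $A$ on $N$ commutes with every $U_j^*|_N$, then so does $A^*$.*

(d) *If $e\in R$, $v\in K$ and $\sum_w|\langle v,U_we\rangle|^2<\infty$, then $\langle v,U_we\rangle=0$ for all $w$.*

*Proof.* (a) The subspace $\mathcal G=[N]\ominus N$ is invariant. Its part $\mathcal G_1$ is reducing and orthogonal to $N$, hence to $[N]$, so $\mathcal G_1=0$. Thus $\mathcal G$ is spanned by wandering vectors, and $\mathcal G\perp R$.

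(b) The projection onto $[N]$ maps $R$ into $R\cap[N]=N$. So $R\ominus N=R\cap[N]^\perp$, which is co-invariant.

(c) The graph of $A$ is a co-invariant subspace of $R(U\oplus U)$. By (b), its orthogonal complement in $N\oplus N$ is co-invariant. That complement is $\{(-A^*y,y):y\in N\}$.

(d) Let $\mathcal G\subset\mathcal F\oplus K$ be the closed span of the vectors $(z^w,U_we)$. It is invariant under $L\oplus U$, and $\mathcal G_1\subset0\oplus K$. So $(1,e)$ and $(0,e)$ have the same projection $(0,c)$ onto $\mathcal G_1$.

Now $(0,e-c)\in R(L\oplus U)$ and $(1,e-c)\in\mathcal G_0$. These vectors are therefore orthogonal, which gives $e=c$. Hence $(0,U_we)\in\mathcal G$ for all $w$. With $f=\sum_w\langle v,U_we\rangle z^w\in\mathcal F$, the vector $(-f,v)$ is orthogonal to $\mathcal G$. Therefore $v\perp U_we$. ∎

## 4. Commutators on the core of a tight pair

Let $(U,\xi)$ be tight. Put
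$$u_j=U_j^*\xi,\qquad \mathcal B=\operatorname{span}\{u_1,\dots,u_d\},\qquad \omega=\xi-\sum_jU_ju_j,\qquad C_{ij}=U_i^*U_j^*-U_j^*U_i^* .$$
Then $U_j^*\omega=0$ for all $j$. By tightness, $H:=H_0+\mathbb C\xi$ equals $H_0\oplus\mathbb C\omega$.

Let $q$ be a symmetric polynomial with $q(0)=0$, and let $q_j$ be its coefficient of $z_j$. Then $L_j^*q$ is symmetric, and
$$U_j^*q(U)\xi=(L_j^*q)(U)\xi,\qquad U_i^*U_j^*q(U)\xi=(L_i^*L_j^*q)(U)\xi+q_ju_i .$$
Hence $H$ is co-invariant, and $R\subset H$ by Lemma 3.1(a). Since $L_i^*L_j^*q=L_j^*L_i^*q$, we also get
$$C_{ij}\,q(U)\xi=q_ju_i-q_iu_j,\qquad C_{ij}\omega=0.\tag{4}$$

For co-invariant $N\subset R$, put $E(N)=\operatorname{span}_{i,j}C_{ij}N$. By (4), $E(N)\subset N\cap\mathcal B$. The next result is the main step in the proof of Theorem A.

**Proposition 4.1.** *For every co-invariant $N\subset R$, either $E(N)=0$ or $E(N)=\mathcal B$. If $\omega\ne0$, then $E(R)=0$.*

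*Proof.* For $q$ as in (4), we have $\langle q(U)\xi,U_j\omega\rangle=q_j\|\omega\|^2$. Hence
$$\|\omega\|^2C_{ij}v=\langle v,U_j\omega\rangle u_i-\langle v,U_i\omega\rangle u_j\qquad(v\in H).$$
The vectors $U_j\omega$ are wandering, so they are orthogonal to $R$. This proves the second assertion.

For the first assertion, suppose that $0\ne E(N)\ne\mathcal B$.

**Step 1: normal form.** We have $\dim\mathcal B\ge2$, so the map $c\mapsto(c_ju_i-c_iu_j)_{i,j}$ is injective on $\mathbb C^d$. By (4), there is a bounded linear map $\ell=(\ell_1,\dots,\ell_d):H\to\mathbb C^d$ with
$$C_{ij}v=\ell_j(v)u_i-\ell_i(v)u_j .$$
It satisfies $\ell(\omega)=0$, and $\ell_j(q(U)\xi)=q_j$ for $q$ as in (4).

For $c\ne0$, the vectors $c_ju_i-c_iu_j$ span $\{\sum a_iu_i:\sum a_ic_i=0\}$. Two independent vectors in $\ell(N)$ would therefore force $E(N)=\mathcal B$. So $\ell(N)$ is a line.

A unitary change of the variables preserves symmetric polynomials, tightness and the core. We may thus assume
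$$\ell_1|_N\ne0,\qquad \ell_j|_N=0\quad(j\ge2).$$
Then $E(N)=\operatorname{span}\{u_2,\dots,u_d\}\subset N$.

**Step 2: a commutation identity.** For $v\in H$, define the formal series
$$\Lambda(v)=\sum_{w,j}\ell_j(U_w^*v)\,z^wz_j .$$
Each homogeneous part has norm at most $\|\ell\|\|v\|$, and
$$L_j^*\Lambda(v)=\ell_j(v)+\Lambda(U_j^*v).\tag{5}$$
For every symmetric polynomial $q$,
$$q(0)+\Lambda(q(U)\xi)=q\cdot(1+\Lambda(\xi)).$$
This is clear for constants. If $q(0)=0$, both sides have zero constant term, and their images under each $L_j^*$ agree by (1), (5) and induction on the degree.

Put $p=(1+\Lambda(\xi))^{-1}$, and call a series $g$ *admissible* if $gp$ is symmetric. The last identity, continuity of coefficients, and $\Lambda(\omega)=0$ show that $\Lambda(v)$ is admissible for every $v\in H$. In particular, $p=1-\Lambda(\xi)p$ is symmetric.

Let $g\mapsto g^t$ reverse all words. Symmetric series are fixed by reversal, so an admissible $g$ satisfies $gp=pg^t$. If $f$, $g$ and $fg$ are all admissible, then
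$$fgp=pg^tf^t=gpf^t=gfp,$$
so $f$ and $g$ commute.

Fix $j\ge2$ and put $\chi_j=(L_j^*p)p^{-1}$, which is admissible. Applying $L_j^*$ to $pp^{-1}=1$ gives
$$\chi_j=-L_j^*(p^{-1})=-\ell_j(\xi)-\Lambda(u_j).\tag{6}$$
Let $f=\Lambda(v)$ with $v\in N$. Then $\rho_jf=0$, because $\ell_j|_N=0$. The maps $L_j^*$ and $\rho_j$ agree on symmetric series, so by (1),
$$(L_j^*f)p=L_j^*(fp)=\rho_j(fp)=f\rho_jp=f\chi_jp .$$
Thus $f\chi_j=L_j^*f=\Lambda(U_j^*v)$ is admissible. We conclude that
$$L_j^*f=f\chi_j=\chi_jf\qquad(f\in\Lambda(N)).\tag{7}$$

**Step 3: $\chi_j\in\mathcal F$.** Fix $0<r<1$, and write $f_r(z)=f(rz)$. Let $\mathcal O_0$ be the non-unital algebra generated by $\{f_r:f\in\Lambda(N)\}$, and let $\mathcal O$ be its closure in $\mathcal F$. Put $\chi=r(\chi_j)_r$.

For $\chi$ and for each element of $\mathcal O_0$, the norms of the homogeneous parts are summable. So these series multiply $\mathcal F$ boundedly on either side, and left multiplication $f(L)$ is a norm limit of polynomials in $L$. By (1) and (5), $\mathbb C1\oplus\mathcal O$ is co-invariant for $L$. By (1), (7) and continuity,
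$$L_j^*g=\chi g=g\chi\qquad(g\in\mathcal O).\tag{8}$$

Let $\theta$ be the projection of $z_1$ onto $\mathcal O$. It is nonzero, because $\ell_1|_N\ne0$. For $f,g\in\mathcal O_0$, the product $fg$ has no linear term, so
$$\langle f(L)^*\theta,g\rangle=\langle\theta,fg\rangle=\langle z_1,fg\rangle=0 .$$
Since $f(L)^*\theta\in\mathbb C1\oplus\mathcal O$, it is a constant. In other words, $\theta\perp fz^w$ for every nonempty word $w$.

Letting $f\to\theta$ gives $\theta\perp\theta z^w$ for nonempty $w$. So the vectors $\theta z^w$ are pairwise orthogonal, and $\|\theta g\|=\|\theta\|\|g\|$ for all $g\in\mathcal F$. By (8),
$$\|\theta\|\|\chi\|=\|\theta\chi\|=\|L_j^*\theta\|\le\|\theta\| .$$
Letting $r\to1$ gives $\|\chi_j\|\le1$.

**Step 4: the contradiction.** Write $\ell_1|_N=\langle\cdot,e\rangle$ with $0\ne e\in N$. By (6) and Step 3,
$$\sum_w|\langle u_j,U_we\rangle|^2=\|\Lambda(u_j)\|^2<\infty\qquad(j\ge2).$$
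By Lemma 3.1(d), $e$ is orthogonal to the co-invariant subspace $N'\subset N$ generated by $E(N)$. By Lemma 3.1(b), $N\ominus N'$ is co-invariant. Hence $C_{ij}e\in(N\ominus N')\cap E(N)=\{0\}$ for all $i,j$. So $\|e\|^2=\ell_1(e)=0$, a contradiction. ∎

## 5. Proof of Theorem A

We work in the model (3). There $u_j=\bar\alpha B_j$, so $\mathcal B=\operatorname{span}\{B_j\}$ does not depend on $\alpha$. Write $R^\alpha=R(U^\alpha)$.

**Part 1.** Fix $\alpha$ and drop it from the notation. Let $T_j=P_RU_j|_R$. The singular part is, by its definition, the minimal isometric dilation of $T$.

Suppose $E(R)=0$. Then the $T_j^*$ commute, and by Lemma 3.1(c) they commute with every $T_i$. The range of $I-\sum U_jU_j^*$ consists of wandering vectors, so $\sum T_jT_j^*=I$. The vector $P_R\xi$ is cyclic for $T$, since $P_RU_w\xi=T_wP_R\xi$. The spectral theorem gives (i), with $P_R\xi$ corresponding to the constant function $1$.

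An operator commuting with the singular part and its adjoints is determined by its restriction to $R$. That restriction lies in $L^\infty(\sigma_\alpha)$. So the singular part is multiplicity-free.

Suppose $E(R)\ne0$. By Proposition 4.1, $\omega=0$ and $\mathcal B=E(R)\subset R$. Thus $b$ is quasi-extreme and $\xi=\sum U_ju_j$. So $\mathcal B$ is cyclic for $U$, and $K_s=K$.

If $P$ is the projection onto a reducing subspace, then $PR\subset R$ is co-invariant. So $P\mathcal B=E(PR)$ is $0$ or $\mathcal B$. Since $\mathcal B$ is cyclic, $P$ is $0$ or $I$. This proves (ii).

In case (ii), Lemma 3.1(a) also shows that $R^\alpha$ is the co-invariant subspace generated by $\mathcal B$. By (3) and induction on $k$,
$$N_k:=\operatorname{span}\{U_w^{\alpha*}B_j:|w|\le k,\ 1\le j\le d\}=\operatorname{span}\{L_w^*B_j:|w|\le k,\ 1\le j\le d\}.$$
These finite-dimensional spaces do not depend on $\alpha$. In case (ii), $R^\alpha=\overline{\bigcup_kN_k}$.

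**Part 2.** Suppose the singular parts of $U^\alpha$ and $U^\beta$ have a common nonzero summand. Then there is a partial isometry $Z$ with
$$ZU_j^\alpha=U_j^\beta Z,\qquad ZU_j^{\alpha*}=U_j^{\beta*}Z,\qquad Z|_{R^\alpha}\ne0 .$$
By Section 3, $ZR^\alpha\subset R^\beta$ and $Z^*R^\beta\subset R^\alpha$.

*Case 1: both parameters satisfy (i).* Then $Z$ gives a nonzero intertwiner of the multiplication representations of $C(\partial\mathbb B^d)$ on $L^2(\sigma_\alpha)$ and $L^2(\sigma_\beta)$. So $\tau=\sigma_\alpha\wedge\sigma_\beta\ne0$.

For $\gamma\in\{\alpha,\beta\}$, let $v_\gamma\in R^\gamma$ correspond to $d\tau/d\sigma_\gamma$, and let $e_\gamma=P_{R^\gamma}\xi$. Then
$$\langle v_\gamma,U_w^\gamma\xi\rangle=\langle v_\gamma,U_w^\gamma e_\gamma\rangle=\int\overline{\zeta^w}\,d\tau .$$
Hence $\mathcal C_\alpha v_\alpha=\mathcal C_\beta v_\beta$; call this series $f$. By (3), both $f(1-\bar\alpha B)$ and $f(1-\bar\beta B)$ lie in $\mathcal F$. Since $\alpha\ne\beta$, it follows that $f\in\mathcal F$. Lemma 3.1(d) now gives $f=0$. This contradicts $f(0)=\tau(\partial\mathbb B^d)>0$.

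*Case 2: one parameter, say $\alpha$, satisfies (ii).* Irreducibility gives $Z^*Z=I$. Then $E(R^\beta)\supset ZE(R^\alpha)\ne0$, so $\beta$ also satisfies (ii), and $Z$ is unitary. Both cores equal $R=\overline{\bigcup N_k}$, and $Z\mathcal B=\mathcal B$.

It follows that $ZN_k=N_k$ for every $k$. So $R$ has an orthonormal basis of eigenvectors of $Z$. Computing in this basis, $\operatorname{tr}(ZYZ^*-Y)=0$ whenever $Y$ is a bounded operator on $R$ and the difference has finite rank.

Let $b_k$ be the homogeneous part of $b$ of degree $k$. Since $b$ is quasi-extreme, $b\neq0$. Let $m\ge1$ be minimal with $b_m\ne0$, and choose $\zeta\in\mathbb C^d$ with $b_m(\zeta)\ne0$. On $R$, put
$$X=\sum_j\zeta_jL_j^*,\qquad v=\sum_j\zeta_jB_j,\qquad \varepsilon(f)=f(0).$$
By (3), $Y_\gamma:=\sum_j\zeta_jU_j^{\gamma*}|_R=X+\bar\gamma\,v\varepsilon$ for $\gamma\in\{\alpha,\beta\}$. Also $\varepsilon(X^{k-1}v)=b_k(\zeta)$.

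Expand $Y_\gamma^m-X^m$. Each of the $m$ terms with exactly one factor $v\varepsilon$ has trace $\bar\gamma b_m(\zeta)$. The trace of any other term contains a factor $b_k(\zeta)$ with $k<m$, and so vanishes. Since $Y_\beta=ZY_\alpha Z^*$,
$$0=\operatorname{tr}(Y_\beta^m-Y_\alpha^m)=m(\bar\beta-\bar\alpha)\,b_m(\zeta)\ne0 .$$
This contradiction completes the proof. ∎

## 6. The defect of the tight lift, and Theorem C

Both propositions below use the fact that the factors of a lift commute once one passes to $H^2_d$. A related exchange of factors is used for subinner functions in [AHMR].

**Proposition 6.1.** *Suppose $s(b)>0$, with $b(0)$ arbitrary, and let $B$ be the tight lift. There is a multiplier $A$ with $A(0)=\sqrt{s(b)}$ such that $h\mapsto(hB,hA)$ is an isometry of $\mathcal F$ onto*
$$\mathcal G=\{(f,g)\in\mathcal F\oplus\mathcal F:\ f=gA^{-1}B\text{ as formal series}\}.$$
*Moreover, $W\cong L$.*

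*Proof.* Put $s=s(b)=S(B)$. The vector $\Delta1$ is cyclic for $W$, and its distance from $\sum W_j\mathcal D$ is $\sqrt s$. Choose a unit vector $\eta\in\mathcal D\ominus\sum W_j\mathcal D$ with $\langle\Delta1,\eta\rangle=\sqrt s$.

The map $\Omega:z^w\mapsto W_w\eta$ is an isometry onto a reducing subspace of $W$. So $\Omega^*\Delta$ commutes with $L$, and equals $M_A$ for a multiplier $A$ with $A(0)=\sqrt s$. Since $\|hA\|\le\|\Delta h\|$, the map $h\mapsto(hB,hA)$ is a contraction into $\mathcal G$.

The space $\mathcal G$ is closed and invariant under $L\oplus L$. By (1), its elements with $g(0)=0$ lie in $\sum_j(L_j\oplus L_j)\mathcal G$. So its wandering space is one-dimensional, and there is an isometry $h\mapsto(hB',hA')$ of $\mathcal F$ onto $\mathcal G$. Consequently
$$B=GB',\qquad A=GA'$$
for a contractive multiplier $G$.

Let $b'$ and $g$ be the multipliers of $H^2_d$ given by $B'$ and $G$. They commute, so $M_b=M_gM_{b'}$ and $\|M_bh\|\le\|M_{b'}h\|\le\|hB'\|$. For $h\in H^2_d$ with $h(0)=1$, it follows that
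$$\|h\|^2-\|M_bh\|^2\ \ge\ \|h\|^2-\|hB'\|^2=\|hA'\|^2\ \ge\ |A'(0)|^2=\frac{s}{|G(0)|^2}.$$
Taking the infimum gives $|G(0)|\ge1$, so $G$ is a unimodular constant. This proves the first assertion.

It follows that $\|\Omega^*\Delta h\|=\|\Delta h\|$ for all $h$. So $\Omega$ is unitary, and $W\cong L$. ∎

The passage from such a column to polynomial density follows the pattern of [S] and [JM5].

**Proof of Theorem C.** Let $\mathcal K=(\mathcal F\oplus\mathcal F)\ominus\mathcal G$. For a free polynomial $p$, put $x_p=(p,-M^*_{A^{-1}B}\,p)$. Then
$$\langle(f,g),x_p\rangle=\langle f-gA^{-1}B,p\rangle .$$
So the orthogonal complement of $\{x_p\}$ is exactly $\mathcal G$, and the $x_p$ form a dense subspace of $\mathcal K$.

Define $\Psi:\mathcal K\to H^2_d$ by $\Psi(f,g)=\pi f$. By Proposition 6.1, the upper left corner of the projection onto $\mathcal K$ is $I-MM^*$. Hence
$$\Psi\Psi^*=\pi(I-MM^*)|_{H^2_d}=I-M_bM_b^* .$$
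The space $\mathcal H(b)$ is the range of $(I-M_bM_b^*)^{1/2}$ with the range norm. So $\Psi$ is a coisometry of $\mathcal K$ onto $\mathcal H(b)$. It maps the dense subspace $\{x_p\}$ onto the polynomials. ∎

**Proposition 6.2.** *Suppose $b$ is quasi-extreme and $b(0)=0$. Then $M_B=\varphi(M_\Theta)$, where $\Theta$ is inner, $\Theta(0)=0$, and $\varphi$ is in the closed unit ball of $H^\infty(\mathbb D)$ with $\varphi(0)=0$.*

*Proof.* Let $\mathcal Z$ be the algebra of multipliers commuting with $B$, and let $\mathcal Z_0=\{Q\in\mathcal Z:Q(0)=0\}$. Note that $0\ne B\in\mathcal Z_0$.

The closed span $\mathcal M$ of the ranges of the $M_Q$, $Q\in\mathcal Z_0$, is invariant under $L$. Let $V:\mathcal F\otimes\mathcal E\to\mathcal M$ be the unitary given by the Wold decomposition. For $Q\in\mathcal Z_0$, the operator $V^*M_Q$ is right multiplication by an $\mathcal E$-valued series $G_Q$. The vectors $G_Q(0)$ span a dense subspace of $\mathcal E$.

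Applying $V^*$ to $QB=BQ$ gives $QG_B=BG_Q$. Suppose $G_Q(0)\ne0$, and compare the lowest nonzero homogeneous parts of the two sides. Every coefficient of the lowest nonzero homogeneous part of $G_B$ must be a multiple of $G_Q(0)$. So all the $G_Q(0)$ lie on one line, and $\dim\mathcal E=1$.

Thus $V=M_\Theta$ for an inner $\Theta$ with $\Theta(0)=0$. Each $Q\in\mathcal Z_0$ factors as $Q=G_Q\Theta$, with $\|M_{G_Q}\|=\|M_Q\|$.

Now $\Theta G_B$ and $G_B\Theta=B$ are both lifts of $b$. The lift is unique, so they are equal, and hence $\Theta$ commutes with $B$. For $Q\in\mathcal Z_0$ we get
$$G_QB\Theta=QB=BQ=BG_Q\Theta,$$
so $G_Q\in\mathcal Z$. Therefore every $Q\in\mathcal Z$ has the form $Q(0)+Q'\Theta$ with $Q'\in\mathcal Z$. Iterating,
$$B=\sum_{k<n}\varphi_k\Theta^k+Q_n\Theta^n,\qquad Q_n\in\mathcal Z,\quad \varphi_0=0 .$$

The powers $\Theta^k$ are orthonormal, and $Q_n\Theta^n\perp\Theta^k$ for $k<n$. So $(\varphi_k)$ is square-summable. The remainder vanishes to order $n$, so $B=\sum\varphi_k\Theta^k$ in $\mathcal F$.

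The closed span of the $\Theta^k$ is a copy of $H^2(\mathbb D)$, on which $M_B$ acts as multiplication by $\varphi(t)=\sum\varphi_kt^k$. Hence $\|\varphi\|_\infty\le1$. The isometry $M_\Theta$ is a unilateral shift, since $\Theta(0)=0$. Finally, $M_B$ and $\varphi(M_\Theta)$ commute with $L$ and agree on $1$, so they are equal. ∎

## 7. Proof of Theorem B

The last two assertions of the theorem are Propositions 6.1 and 6.2. Replacing $b$ by $\bar\alpha b$ does not change $\Delta$ or $W$, so we take $\alpha=1$.

The operator $I-M$ is injective. It has dense range, because a contraction and its adjoint have the same fixed vectors. So $(I-M)h\mapsto\Delta h$ is a densely defined operator $\mathcal F\to\mathcal D$.

**Closability.** Suppose $(I-M)h_n\to0$ and $\Delta h_n\to y$. We show that $y=0$.

If $b$ is not quasi-extreme, then $\Delta h_n=\Omega(h_nA)$ with $\Omega$ unitary. Since $1-B$ is invertible as a formal series, $h_n\to0$ coefficientwise. The same then holds for $h_nA$, so $y=0$.

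If $b$ is quasi-extreme, represent $M_\Theta$ as the shift on a vector-valued Hardy space of the disk. Then $M$ is multiplication by $\varphi$, and
$$\|\Delta h\|^2=\int_{\mathbb T}(1-|\varphi|^2)\|h\|^2 .$$
Since $\varphi\ne1$ almost everywhere, a subsequence of $(h_n)$ tends to $0$ almost everywhere. The sequence $(1-|\varphi|^2)^{1/2}h_n$ is Cauchy in $L^2$, so its limit is $0$. Again $y=0$.

Let $T$ be the closure. Then $T^*$ is densely defined in $\mathcal D$, and
$$T^*y=g\iff\Delta y=(I-M^*)g .$$

**An isometry of $\mathcal D$ onto $K_{ac}$.** By (2), $\|\Gamma Mh\|^2=\|\Delta h\|^2-\|\Delta^2h\|^2$. So $Y\Delta=\Gamma M$ defines a contraction $Y:\mathcal D\to K$. It satisfies
$$\|Yy\|^2=\|y\|^2-\|\Delta y\|^2,\qquad \Gamma^*Yy=M\Delta y,\qquad \Delta Y^*=M^*\Gamma^* .$$
For $y\in\operatorname{dom}T^*$ and $g=T^*y$, put $Jy=\Gamma g-Yy$. Then
$$\|Jy\|^2=\|g\|^2-\|M^*g+\Delta y\|^2+\|y\|^2=\|y\|^2,$$
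and
$$\Gamma^*Jy=(I-MM^*)g-M(I-M^*)g=(I-M)g .$$
By (2), the second identity says that $\mathcal CJy=T^*y\in\mathcal F$.

Conversely, suppose $g=\mathcal Cx\in\mathcal F$, and put $y=\Delta g-Y^*x$. Then
$$\Delta y=(I-M^*M)g-M^*(I-M)g=(I-M^*)g .$$
So $T^*y=g$. Since $\mathcal C$ is injective, $x=Jy$. We have shown that
$$J(\operatorname{dom}T^*)=\{x:\mathcal Cx\in\mathcal F\},\qquad \mathcal CJ=T^*\ \text{ on }\operatorname{dom}T^*.\tag{9}$$
Hence $J$ extends to an isometry of $\mathcal D$ onto $K_{ac}$.

**The Fatou formula.** For a polynomial $p$ and $y\in\operatorname{dom}T^*$, (9) gives $\langle Jy,p(U)\xi\rangle=\langle T^*y,p\rangle$. So $p\in\operatorname{dom}T$ and
$$Tp=J^*p(U)\xi .\tag{10}$$
This gives $\|Tp\|=\|P_{K_{ac}}p(U)\xi\|$.

Suppose $y\in\mathcal D$ and $g\in\mathcal F$ satisfy $\langle y,Tp\rangle=\langle g,p\rangle$ for all polynomials $p$. Then $\mathcal CJy=g$, so by (9), $y\in\operatorname{dom}T^*$ and $T^*y=g$. Thus $T$ and its restriction to the polynomials have the same adjoint. This proves part 2.

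**Intertwining.** The graph of $T$ is invariant under $L\oplus W$. So (10) gives $J^*U_j=W_jJ^*$, and $K_{ac}$ is co-invariant. The compression $J^*U_jJ=W_j$ is an isometry, so $K_{ac}$ is also invariant, and $U_jJ=JW_j$.

Finally, the vectors $J\Delta z^w$ are bounded and span the reducing subspace $K_{ac}$. Hence $K_{ac}\perp K_s$. This proves part 1. ∎

## 8. Two examples

**Alternative (ii) occurs.** Let $d=2$ and $b=\sqrt2\,z_1z_2$. The series $B=(z_1z_2+z_2z_1)/\sqrt2$ is an inner lift. Since $\|b\|_{H^2_2}=1$, we have $s(b)=0$.

By (3), $B(U^\alpha)^*\xi=\bar\alpha\xi$. For a bounded vector $x$,
$$|\langle\xi,x\rangle|=|\langle\xi,B(U^\alpha)^nx\rangle|\to0,$$
because the $B^n$ are orthonormal in $\mathcal F$. So $\xi\in R^\alpha$. Then $z_1=\sqrt2\,\alpha\,u_2\in R^\alpha$, and $C_{12}z_1=-u_2\ne0$. Thus (ii) holds for every $\alpha$.

**Tightness cannot be dropped from Theorem A(2).** Let $K$ have as orthonormal basis the infinite words in $\{1,2\}$ that are eventually alternating, and let $U_j$ prefix the letter $j$. Put
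$$e=121212\cdots,\qquad \xi=\frac{e-U_2U_1e}{\sqrt2}.$$
The vector $e$ is cyclic, and $(U_1U_2)^n\xi\to e/\sqrt2$ weakly. So $\xi$ is cyclic.

Since $\langle e,(U_1U_2)^nx\rangle=\langle e,x\rangle$ for all $n$, the vector $e$ is orthogonal to every bounded vector $x$. So $e\in R(U)$, and $U$ equals its singular part.

Direct computation gives
$$2\,\mathcal C\xi-1=(1-z_2z_1)(1-z_1z_2)^{-1}.$$
By Lemma 2.1, this series equals $(1+B)(1-B)^{-1}$ for a contractive multiplier $B$. This $B$ is rational, and is a non-tight lift of $b=0$.

Replacing $B$ by $-B$ inverts the displayed series, which is the same as interchanging $z_1$ and $z_2$. So the row isometry of $-B$ is $(U_2,U_1)$. Interchanging the letters in the basis words is a unitary equivalence between $(U_2,U_1)$ and $(U_1,U_2)$. Thus the Clark row isometries of $B$ at $\alpha=1$ and $\alpha=-1$ are singular and unitarily equivalent.
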